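# Valid critical values for forward stepwise regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forward stepwise regression is often stopped by comparing the largest remaining $t$-statistic with its null distribution, computed as if the current model had been fixed in advance. This max-$|t|$ test is exact at the first step and is commonly held to be conservative afterwards. We show that it is not. It is asymptotically valid if all correlations among the $p$ regressors are $o(1/\log p)$, but beyond this order its error probability can tend to one. We then determine how large a critical value at step $k$ must be in order to be valid for all designs. The answer is $(1+o(1))\sqrt{2k\log(p/k)}$ as $k\to\infty$ and $p/k\to\infty$, which is as large as is needed after completely arbitrary model selection. For $k=o(\log p)$ this remains so even if the response is pure noise.

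*AMS Mathematics Subject Classification:* 62J05, 62J15.

## 1 Introduction and overview

Forward stepwise regression adds, at each step, the regressor with the largest absolute $t$-statistic. Since this statistic is a maximum, it cannot be referred to Student's distribution. The natural repair is to refer it to the null distribution of the maximum over the remaining regressors, or to the corresponding Bonferroni bound. Multiplicity-adjusted entry tests of this kind were proposed by Westfall et al. (1998). Buja and Brown (2014) put forward the max-$|t|$ test as a method that is valid in finite samples and under arbitrary collinearity.

The max-$|t|$ test accounts for the choice made at the current step, but it treats the earlier choices as fixed. This is generally believed to err on the safe side, because the earlier steps have already removed the largest statistics. The simulations of Loftus and Taylor (2014) and Tibshirani et al. (2016) agree with this belief, and the latter authors attribute a conservative bias to the neglect of the earlier steps. To our knowledge, it has remained open whether the test keeps its level and, if not, by how much its critical values must be enlarged. In this paper we answer both questions.

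We first show that the belief is correct asymptotically if the correlations among the regressors are $o(1/\log p)$, and that this order is the right threshold. In an equicorrelated design with any fixed positive correlation, the test at the second step rejects a true null hypothesis with probability tending to one. The stopping rule based on the test fails as well. Its familywise error rate tends to one in a design with two relevant regressors and no correlation above $5/6$.

We next consider critical values that are valid for all designs. These can be obtained, as in Berk et al. (2013), by guarding simultaneously against every model that could have been selected. This appears wasteful for a greedy method, which inspects at most $kp$ models in $k$ steps. We find that, to first order, nothing is wasted. A finite-sample lower bound shows that forward stepwise can combine $k-2$ separately maximized noise terms in the single statistic of step $k$. A more delicate construction achieves nearly the same without any signal.

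Among related work, Tibshirani et al. (2016) and Fithian et al. (2015) construct exact tests by conditioning on the selection. Their critical values depend on further functions of the response, and their validity is not affected by our results. The worst-case size of simultaneous post-selection constants is studied by Berk et al. (2013) and, for sparse models, by Bachoc et al. (2018). The lower bounds in these two papers concern the maximum over all submodels, that is, a selector built to hunt for significance. We borrow from Section 6.2 of Berk et al. (2013) the idea of a regressor whose residual adds up many noise terms. The task here is to make a given greedy algorithm find these terms, align their signs, and reach that regressor only at the end.

The paper is organized as follows. Section 2 introduces the framework and treats the max-$|t|$ test. Design-free critical values are the subject of Section 3, and Section 4 concludes. The proofs are collected in Appendices A and B.

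## 2 The max-$|t|$ test after the first step

### 2.1 The framework

Let
$$Y=\mu+U,\qquad \mu=X\beta,\qquad U\sim N(0,\sigma^2I_n),$$
where $X$ is a fixed $n\times p$ matrix of full column rank with columns $x_1,\dots,x_p$. We take $\sigma$ to be known and equal to one; see Remark 3.6 for estimated variances. The joint distribution of all statistics below depends on $X$ only through $X'X$. Hence every design we construct can be realized for every $n\ge p$.

For $A\subseteq\{1,\dots,p\}$, let $Q_A$ be the orthogonal projection on the orthogonal complement of $\operatorname{span}\{x_i:i\in A\}$. For $j\notin A$ set $r_{j,A}=Q_Ax_j/\|Q_Ax_j\|$. We call $|r_{j,A}'Y|$ the *statistic* of $x_j$ given $A$. Forward stepwise starts from $A_0=\varnothing$. At step $k$ it computes
$$T_k=\max_{j\notin A_{k-1}}|r_{j,A_{k-1}}'Y|$$
and obtains $A_k$ by adding the maximizing index to $A_{k-1}$. [Ties have probability zero and may be broken in any way.]

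The null hypothesis at step $k$ states that the current model is correct. As this model is random, the hypothesis corresponds to the event
$$H_k=\{Q_{A_{k-1}}\mu=0\}.$$
Fix $\alpha\in(0,1)$. For nonrandom $A$, let $c_A$ be the $(1-\alpha)$-quantile of
$$W_A=\max_{j\notin A}|r_{j,A}'U|.$$
The *max-$|t|$ test* rejects at step $k$ if $T_k>c_{A_{k-1}}$. It thus commits an error on the event
$$E_k=H_k\cap\{T_k>c_{A_{k-1}}\}.$$
On $H_k$ we have $T_k=W_{A_{k-1}}$, so that $P(E_k)\le\alpha$ would hold if $A_{k-1}$ were nonrandom. The associated stopping rule proceeds until the first non-rejection. Its *familywise error rate* is the probability that, for some $k$, $H_k$ holds and steps $1,\dots,k$ all reject.

Write $\bar\Phi$ for the standard normal survival function and $b_p=\bar\Phi^{-1}(\alpha/(2p))$ for the Bonferroni constant. We have $c_A\le b_p$ for every $A$, and $b_p\sim\sqrt{2\log p}$. All limits are taken as $p\to\infty$ unless stated otherwise, and the dependence of $X$ and $\beta$ on $p$ is not shown in the notation.

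### 2.2 A threshold for the correlations

Let $\kappa(X)=\max_{i\ne j}|x_i'x_j|/(\|x_i\|\|x_j\|)$.

**Theorem 2.1.**

*(a) Let $k$ be fixed and suppose that $\kappa(X)\log p\to0$. Then*
$$\limsup_{p\to\infty}\ \sup_{\beta}P(E_1\cup\dots\cup E_k)\le\alpha .$$

*(b) Suppose that $\|x_j\|=1$ for all $j$ and $x_i'x_j=\rho\in(0,1)$ for all $i\ne j$, where $\rho\log p\to\infty$. If $\beta=0$, then $P(T_2>b_p)\to1$. In particular, $P(E_2)\to1$.*

The mechanism in part (b) is simple. The first step selects a regressor whose noise term is extreme in one direction. Adjusting for it shifts all other statistics in the opposite direction, and the opposite extreme is thereby pushed beyond the critical value.

### 2.3 The familywise error rate

If $\beta=0$, the stopping rule reaches the second step only with probability $\alpha$. Theorem 2.1(b) therefore leaves open whether the rule as a whole is valid. To settle this, let $t_1,t_2,u,s_1,\dots,s_{p-2}$ be orthonormal vectors, and consider the design with columns
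$$t_1,\qquad t_2,\qquad x_a=\sqrt2\,(t_1+t_2)+u+s_a\quad(1\le a\le p-2).\tag{1}$$
Here $\kappa(X)=5/6$.

**Theorem 2.2.** *For the design (1), let $\mu=C(t_1+t_2)/\sqrt2$ with $C/\sqrt{\log p}\to\infty$. Then*
$$P(H_4\text{ holds and }T_l>b_p\text{ for }l=1,\dots,4)\to1 .$$
*Hence the familywise error rate tends to one, both for the max-$|t|$ test and for its Bonferroni version.*

**Remark 2.3.** A test that has level $\alpha$ conditionally on the path selected so far satisfies $P(E_k)\le\alpha$. Thus the validity "given the selection path" described by Buja and Brown (2014) holds if the path is regarded as nonrandom, but not in the sense of conditional probability.

## 3 Critical values that are valid for all designs

Define
$$K(k,p)=\inf\Big\{c:\ \sup_{n,X,\beta}P\big(H_k\cap\{T_k>c\}\big)\le\alpha\Big\},$$
where $X$ ranges over the designs with $p$ columns. Define $K_0(k,p)$ in the same way, but with $\beta=0$. Clearly $K_0(k,p)\le K(k,p)$.

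### 3.1 The simultaneous bound

The following is the Bonferroni form of the simultaneous approach of Berk et al. (2013).

**Proposition 3.1.** *We have*
$$K(k,p)\le \bar K(k,p,\alpha):=\sqrt{2k\log(ep/k)+2\log(k/\alpha)}.$$
*The stopping rule that uses $\bar K\big(k,p,\alpha/(k(k+1))\big)$ at step $k$ has familywise error rate at most $\alpha$ for all $X$ and $\beta$.*

The proof makes no use of how $A_{k-1}$ was chosen. The question is how much can be saved by using that it was chosen greedily.

### 3.2 A matching lower bound

For $4\le k\le p$, set $N=\lfloor(p-2)/(k-2)\rfloor$. Let $M_0,\dots,M_{k-3}$ be independent, each distributed as the maximum of $N$ independent standard normal variables, and put
$$L=(k-2)^{-1/2}\sum_{j=0}^{k-3}M_j .$$

**Theorem 3.2.** *Let $c_1,\dots,c_k$ be real numbers and let $\delta>0$. There exist a design with $p$ columns and a vector $\beta$ with exactly two non-zero components such that*
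$$P(H_k\text{ holds and }T_l>c_l\text{ for }l=1,\dots,k)\ \ge\ P(L>c_k)-\delta .$$

**Corollary 3.3.**

*(a) For $4\le k\le p$ we have*
$$K(k,p)\ge\sqrt{k-2}\;\mathbb E M_0-(1-\alpha)^{-1/2}.$$
*The same lower bound applies to the $k$-th member of any sequence of finite constants whose stopping rule has familywise error rate at most $\alpha$ for all $X$ and $\beta$.*

*(b) If $k\to\infty$ and $p/k\to\infty$, then*
$$K(k,p)\big/\sqrt{2k\log(p/k)}\to1 .$$

*(c) For fixed $k\ge4$, all limit points of $K(k,p)^2/(2\log p)$ lie in $[k-2,k]$.*

In the regime of part (b), the stopping rule of Proposition 3.1 is thus optimal to first order among rules with design-free constants. Being stricter at the earlier steps does not help, since $c_1,\dots,c_{k-1}$ are arbitrary in Theorem 3.2. Neither does the knowledge that only two regressors are relevant.

### 3.3 The case of pure noise

In Theorem 3.2 the signal steers the algorithm. Without a signal there is a real obstacle. If a regressor has won against many similar competitors because of its noise, then adjusting for it gives some of these competitors large statistics. The algorithm then spends its next steps on them, instead of collecting noise elsewhere. The next result shows that suitable designs overcome this obstacle.

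**Theorem 3.4.** *Suppose that $5\le k=o(\log p)$, and let $\eta\in(0,1)$. There is a sequence of designs such that, for $\beta=0$,*
$$\liminf_{p\to\infty}P\Big(T_k>(1-\eta)\sqrt{2(k-3)\log p}\Big)\ge 2^{-1/2}.$$

The proof uses one step to create a direction along which $Y$ is nearly zero. After each later selection, the residuals of the defeated competitors point almost along this direction, so that their statistics stay small. Combining the theorem with Proposition 3.1 immediately gives the following.

**Corollary 3.5.** *If $\alpha<2^{-1/2}$, $k\to\infty$ and $k=o(\log p)$, then $K_0(k,p)/\sqrt{2k\log p}\to1$.*

**Remark 3.6.** *(Estimated variance)* Suppose that all statistics are divided by $\hat\sigma$, where $r\hat\sigma^2/\sigma^2$ is chi-square distributed with $r\to\infty$ degrees of freedom, independently of $X'Y$. The path is unchanged, the statistics change by a factor $1+o_P(1)$, and the critical values of the max-$|t|$ test are at most $(1+o(1))\sqrt{2\log p}$. Hence the failures of this test in Theorem 2.2, and in Theorem 2.1(b) for fixed $\rho$, persist. Corollary 3.3(b), (c), Theorem 3.4 and Corollary 3.5 also continue to hold.

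## 4 Conclusion

Neglecting the earlier steps of forward stepwise regression is not conservative. For a bounded number of steps it is asymptotically harmless if the correlations are $o(1/\log p)$, and beyond that order it can lead to error probabilities near one. A critical value that is valid for all designs must, to first order, be as large as if the model had been chosen arbitrarily.

The designs in Section 3, unlike those in Section 2, are nearly collinear, and smaller constants can be valid for a given design. For fixed $k$ we have located $K(k,p)^2/(2\log p)$ only between $k-2$ and $k$; we do not determine its limit.

## A Appendix: Proofs for Section 2

By Mills' ratio,
$$2p\,\bar\Phi(b_p+x/b_p)\to\alpha e^{-x},\tag{2}$$
locally uniformly in $x\in\mathbb R$. In particular, for $p-O(1)$ independent standard normal variables $S_j$,
$$\max_j S_j=b_p+O_P(1/b_p),\qquad \min_j S_j=-b_p+O_P(1/b_p).\tag{3}$$

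**Proof of Theorem 2.1.** (a) We may assume that $\|x_j\|=1$. Write $\kappa=\kappa(X)$ and $W=W_\varnothing$. We first show that
$$P(W\le b_p+x/b_p)\to G(x):=\exp(-\alpha e^{-x}).\tag{4}$$
Fix $\ell\ge1$. The covariance matrix of any $\ell$ of the variables $x_j'U$ has its eigenvalues in $[1-\ell\kappa,1+\ell\kappa]$. Up to factors $1+o(1)$, their joint density therefore lies between the densities of $N(0,(1-\ell\kappa)I_\ell)$ and $N(0,(1+\ell\kappa)I_\ell)$. Since $\kappa b_p^2\to0$, it follows from (2) that all $\ell$ variables exceed $b_p+x/b_p$ in absolute value with probability $(1+o(1))(\alpha e^{-x}/p)^\ell$, uniformly in the choice of indices. The factorial moments of the number of exceedances thus converge to those of the Poisson distribution with mean $\alpha e^{-x}$. This proves (4).

Now let $|A|<k$ and $j\notin A$, and let $X_A$ consist of the columns with indices in $A$. Once $k\kappa\le1/2$, the eigenvalues of $X_A'X_A$ are at least $1/2$. The vector $g=(X_A'X_A)^{-1}X_A'x_j$ then satisfies $\|g\|_1\le2k\kappa$ and $\|X_Ag\|^2\le2k\kappa^2$. As $Q_Ax_j=x_j-X_Ag$, we obtain
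$$|r_{j,A}'U-x_j'U|\le C_k\,\kappa W=o_P(1/b_p),\tag{5}$$
simultaneously for all such $A$ and $j$, where $C_k$ depends only on $k$.

Omitting the indices in $A$ from the maximum defining $W$ changes the probability in (4) by $O(k/p)$. By (5), relation (4) therefore also holds for $W_A$, uniformly in $|A|<k$. With $x_\alpha=G^{-1}(1-\alpha)$, it follows that
$$\min_{|A|<k}c_A=b_p+(x_\alpha+o(1))/b_p .$$
For every $\beta$, the event $E_1\cup\dots\cup E_k$ implies $\max_{|A|<k}W_A>\min_{|A|<k}c_A$. By (5), the left-hand side of this inequality is $W+o_P(1/b_p)$. By (4), the probability of the inequality tends to $1-G(x_\alpha)=\alpha$.

(b) We may write $x_j=\sqrt\rho\,u+\sqrt{1-\rho}\,s_j$ with $u,s_1,\dots,s_p$ orthonormal. Put $S_j=s_j'U$. The index $a$ selected at the first step either maximizes or minimizes $S_j$. For $j\ne a$,
$$r_{j,\{a\}}'U=\frac{S_j-\rho S_a+\sqrt{\rho(1-\rho)}\,u'U}{\sqrt{1+\rho}} .$$
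Take for $j$ the index of the opposite extreme. Then (3) gives
$$T_2\ge\sqrt{1+\rho}\;b_p-O_P(\sqrt\rho+1/b_p).$$
The claim follows because $\sqrt{1+\rho}-1\ge\rho/3$, and because $\rho b_p^2\to\infty$ implies $\rho b_p/(\sqrt\rho+1/b_p)\to\infty$. $\blacksquare$

In the next proof, and in that of Theorem 3.2, the mean has the form $\mu=C\nu$. We then call $|r_{j,A}'\nu|$ the *score* of $x_j$ given $A$.

**Proof of Theorem 2.2.** Let $\nu=(t_1+t_2)/\sqrt2$. We have $\|x_a\|^2=6$, $x_a'x_b=5$ for $a\ne b$, $x_a't_i=\sqrt2$ and $x_a'\nu=2$. This yields the following squared scores.

- Given the empty set, they are $2/3$ for each $x_a$ and $1/2$ for each $t_i$.
- Given one column $x_a$, they are $1/12$ for each $t_i$ and $2/33$ for each $x_b$.
- Given $x_a$ and one $t_i$, the residual of the other $t_i$ is parallel to $Q_A\nu$, so its squared score is $\|Q_A\nu\|^2=1/4$. The residual of $x_b$ has a component along $s_b$ and hence is not parallel to $Q_A\nu$. Its squared score is a constant smaller than $1/4$ that does not depend on $p$.

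By a union bound, $\max_{|A|\le2}W_A=O_P(\sqrt{\log p})=o_P(C)$. With probability tending to one, the first three steps therefore select some $x_a$ and then $t_1$ and $t_2$, with statistics exceeding $b_p$. In that case $H_4$ holds.

Put $S_b=s_b'U$. With probability tending to one, all $x_b'Y=2C+u'U+S_b$ are positive, so that $a$ maximizes $S_b$. At the fourth step the residual of $x_b$ is $s_b+(u-s_a)/2$, which has squared length $3/2$. Choosing $b$ to minimize $S_b$ and using (3), we get $T_4\ge\sqrt{3/2}\;b_p-O_P(1)$. $\blacksquare$

## B Appendix: Proofs for Section 3

**Proof of Proposition 3.1.** There are $k\binom pk\le k(ep/k)^k$ pairs $(j,A)$ with $|A|=k-1$ and $j\notin A$. On $H_k$, the statistic $T_k$ equals $|r_{j,A}'U|$ for one of these pairs. The first claim follows from a union bound and from $2\bar\Phi(x)\le e^{-x^2/2}$ for $x\ge0$. The second follows because $\sum_{k\ge1}1/(k(k+1))=1$. $\blacksquare$

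**Proof of Theorem 3.2.** Put $m=k-3$. Let $h,w,u_1,\dots,u_m$ and $s_{ja}$ ($0\le j\le m$, $1\le a\le N$) be orthonormal vectors. Set $u=\sum_{j=1}^mu_j$ and $\nu=h+u$. For $0<\varepsilon<1/(2(m+1))$, the design has the columns
$$x_{ja}=u_j+\varepsilon s_{ja}\quad(1\le j\le m),\qquad t_\pm=w\pm\varepsilon\nu,\qquad z_a=w+\varepsilon^2(u-\varepsilon s_{0a}).$$
These are $(m+1)N+2\le p$ linearly independent vectors. We complete the design with further orthonormal vectors that are orthogonal to all of the above; their scores are zero throughout. The columns $x_{j1},\dots,x_{jN}$ form *block* $j$. Let
$$\mu=C\nu=\frac{C}{2\varepsilon}(t_+-t_-),$$
and let $a_j$ be the almost surely unique maximizer of $s_{ja}'U$, for $0\le j\le m$.

Fix $\varepsilon$ and $U$, and let $C\to\infty$. For all large $C$, every step selects a column of maximal score, and its statistic tends to infinity if this score is positive.

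*Steps $1,\dots,m+1$.* Suppose that $A$ consists of one column from each block $j$ in a set $J\subseteq\{1,\dots,m\}$. Different blocks are orthogonal. We have $Q_Au_j=u_j$ for $j\notin J$, and $\|Q_Au_j\|=\varepsilon/\sqrt{1+\varepsilon^2}$ for $j\in J$. Put $d=\|Q_Au\|^2\in(0,m]$, so that $\|Q_A\nu\|^2=1+d$. The scores are as follows.

| Column | Score |
|---|---|
| $x_{ja}$, $j\notin J$ | $1/\sqrt{1+\varepsilon^2}$ |
| $x_{ja}$, $j\in J$ | at most $\varepsilon/\sqrt{1+\varepsilon^2}$ |
| $t_\pm$ | $\varepsilon(1+d)/\sqrt{1+\varepsilon^2(1+d)}$ |
| $z_a$ | at most $\varepsilon^2d$ |

The first score exceeds $1/2$, and all others are below $1/2$. The third exceeds the second because $d>0$, and it exceeds the fourth because $\varepsilon^2d<\varepsilon/2$. Hence the first $m$ steps select one column from each block, and step $m+1$ selects $t_+$ or $t_-$. For large $C$, the statistic of a column in an unused block $j$ equals
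$$(C+u_j'U+\varepsilon s_{ja}'U)/\sqrt{1+\varepsilon^2}.$$
The column selected from that block is therefore $x_{ja_j}$.

*Step $m+2$.* The residual of the other column $t_\pm$ is a non-zero multiple of $Q_A\nu$, so it has the largest possible score. Every other remaining column has a non-zero component along a vector that is orthogonal to $\nu$ and to all selected columns. Its score is thus strictly smaller. So both $t_+$ and $t_-$ are selected, and $H_k$ holds. Moreover, $T_1,\dots,T_{k-1}\to\infty$ as $C\to\infty$.

*Step $k=m+3$.* The selected columns span the same space as $w,\nu,x_{1a_1},\dots,x_{ma_m}$. With $s=\sum_{j=0}^ms_{ja_j}$ we have
$$z_{a_0}-w-\varepsilon^2\sum_{j=1}^mx_{ja_j}=-\varepsilon^3s .$$
Consequently $T_k\ge L_\varepsilon:=|U'Qs|/\|Qs\|$, where $Q$ projects on the orthogonal complement of that space. Note that $L_\varepsilon$ does not depend on $C$.

As $\varepsilon\to0$, the spanning vectors converge to the linearly independent vectors $w,\nu,u_1,\dots,u_m$, which are orthogonal to $s$. Hence $L_\varepsilon\to|s'U|/\sqrt{m+1}$, and this limit is distributed as $|L|$. Two applications of Fatou's lemma give
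$$\liminf_{\varepsilon\to0}\ \liminf_{C\to\infty}P(H_k\text{ holds and }T_l>c_l\text{ for all }l\le k)\ \ge\ P(L>c_k).\qquad\blacksquare$$

**Proof of Corollary 3.3.** The Gaussian Poincaré inequality gives $\operatorname{Var}L=\operatorname{Var}M_0\le1$. By Chebyshev's inequality, $P(L>c)>\alpha$ whenever $c<\mathbb EL-(1-\alpha)^{-1/2}$. Part (a) now follows from Theorem 3.2. Parts (b) and (c) follow from (a), from Proposition 3.1, and from $\mathbb EM_0\sim\sqrt{2\log N}$ as $N\to\infty$. $\blacksquare$

**Proof of Theorem 3.4.** Write $[x]=x'Y$ and $F(x)=|[x]|/\|x\|$. We use the following expansion for fixed $Y$. Suppose that $r_\varepsilon\to r$ with $[r]\ne0$, that $d_\varepsilon\to d$ with $d'r=0$, and that $t=t_\varepsilon\downarrow0$. Since $F$ is continuously differentiable near $r$,
$$F(r_\varepsilon+td_\varepsilon)=F(r_\varepsilon)+t\,\frac{\operatorname{sign}([r])\,[d]}{\|r\|}+o(t).\tag{6}$$

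*The design.* In this proof we put
$$m=k-4,\qquad D=4^m\lceil\log p\rceil,\qquad N=\lfloor p/D^8\rfloor,\qquad B=4D^5,\qquad \lambda=(1-\eta/2)\sqrt{2\log N}.$$
Then $D=p^{o(1)}$ and $\log N\sim\log p$. Throughout, $p$ is taken sufficiently large. Let $e_1,e_2,f_1,f_2,g,u_1,\dots,u_m$ and $s_{ja}$ ($0\le j\le m$, $1\le a\le N$) be orthonormal, and set $g_j=(g+u_j/D)/\sqrt{1+D^{-2}}$. There are five types of columns:

1. $v_\ell=\cos(\pi\ell/n_1)e_1+\sin(\pi\ell/n_1)e_2$, for $1\le\ell\le n_1$;
2. $\tilde v_\ell=\cos(\pi\ell/D^2)f_1+\sin(\pi\ell/D^2)f_2$, for $1\le\ell\le D^2$;
3. $x_{ja}=g_j+\varepsilon(s_{ja}+Bae_1)$, for $1\le j\le m$ and $1\le a\le N$;
4. $y_{\tau,a}=f_1+\varepsilon\sum_j\tau_jg_j+2\varepsilon^2s_{0a}$, for $\tau\in\{\pm1\}^m$ and $1\le a\le N$;
5. $z_{\tau,c}=f_1+\varepsilon\sum_j\tau_jg_j+\varepsilon^2Bce_1$, for $\tau\in\{\pm1\}^m$ and integers $|c|\le2mN$.

Sums over $j$ run from $1$ to $m$. Types 2–5 comprise $o(p)$ columns, and we choose $n_1\ge p/2$ so that the total is $p$. To obtain full column rank, we add to each column $\varepsilon^3$ times a new orthonormal vector of its own. We keep the above names as labels for the perturbed columns. The columns $x_{j1},\dots,x_{jN}$ again form block $j$.

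*A good event.* Let $v$ be the almost surely unique unperturbed vector of type 1 that maximizes $|[v_\ell]|$. Let $w$ be a unit vector in $\operatorname{span}\{e_1,e_2\}$ orthogonal to $v$. Define $\tilde v$ and $\tilde w$ in the same way for type 2. Put $\zeta=|[w]|$, $\tilde\zeta=|[\tilde w]|$ and $\bar e=(e_1'w)w$. Let $\mathcal G$ be the event, not depending on $\varepsilon$, that the following four conditions hold.

- (G1) $|[v]|>\max_j|[g_j]|$.
- (G2) For all $J\subseteq\{1,\dots,m\}$ and $j\notin J$, the residual $r$ of $g_j$ on $\{g_i:i\in J\}$ satisfies $F(r)>1/D$.
- (G3) $\zeta\le D/p$, $\ D^{-3}<\tilde\zeta<1/D<|[\tilde v]|$, $\ \|\bar e\|\ge1/D$, and $f_1'\tilde w\ne0$.
- (G4) For all $0\le j\le m$: $\ \max_a|[s_{ja}]|\le D$, $\ \max_a[s_{ja}]\ge\lambda$, and $\min_a[s_{ja}]\le-\lambda$.

Condition (G2) fails with probability at most $m2^m/D\to0$. Condition (G4) fails with probability at most $2p\bar\Phi(D)+2(m+1)\exp(-N\bar\Phi(\lambda))\to0$.

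The projection of $Y$ on a plane has a Rayleigh distributed length and an independent uniform direction. Among $q$ equally spaced lines, the one closest to this projection is uniformly distributed, and its angle to the projection is uniform on $[0,\pi/(2q)]$. Thus $\zeta=O_P(1/p)$, while $\tilde\zeta$ is of exact order $D^{-2}$ in probability. It follows that (G3) holds with probability tending to one.

Finally, $|[v]|=R+o_P(1)$ and $\max_j|[g_j]|=|[g]|+o_P(1)$, where $R$ is Rayleigh distributed and independent of $[g]$. Therefore
$$P(\mathcal G)\to P(R>|[g]|)=\mathbb E\,e^{-[g]^2/2}=2^{-1/2}.$$

We now fix $p$ and $Y\in\mathcal G$ and show that
$$\liminf_{\varepsilon\to0}T_k\ge\sqrt{m+1}\,(\lambda-2).\tag{7}$$
There are finitely many paths. It thus suffices to prove (7) along any sequence $\varepsilon\to0$ on which the labels selected in the first $k-1$ steps do not change. By (G3),
$$|Bc\,[\bar e]|\le 12m/D^2\le1\qquad\text{whenever }|c|\le3mN.\tag{8}$$

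*Steps $1,\dots,m+2$.* Call $A$ *regular* if it consists of a subset of $\{v,\tilde v\}$ and of one column $x_{ja_j}$ for each $j$ in a set $J$, and if it contains $v$ whenever $J\ne\varnothing$. The columns in a regular set converge to linearly independent vectors, so $Q_A$ converges. Given a regular $A$, the statistics of the remaining columns have the following limits as $\varepsilon\to0$.

- For type 1, the limit is $|[v_\ell]|$ if $v\notin A$, and $\zeta$ otherwise.
- For type 2, the limit is $|[\tilde v_\ell]|$ if $\tilde v\notin A$, and $\tilde\zeta$ otherwise.
- For types 4 and 5, the limit is $|[f_1]|<|[\tilde v]|$ if $\tilde v\notin A$, and $\tilde\zeta$ otherwise. [Note that $-f_1$ is of type 2 and differs from $\tilde v$ by (G3).]
- For a block $j\notin J$, the limit exceeds $1/D$ by (G2). It equals $|[g_j]|$ if $J=\varnothing$.
- For a block $j\in J$, we have $\varepsilon^{-1}Q_Ax_{ja}=\varepsilon^{-1}Q_A(x_{ja}-x_{ja_j})\to s_{ja}-s_{ja_j}+B(a-a_j)\bar e$. By (G3) and (G4), the limit of the statistic is at most $\zeta+2D^2/B\le D^{-3}$.

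If $A$ is regular and $|A|<m+2$, the largest of these limits exceeds $1/D$. It is attained only by $v$, by $\tilde v$, or in an unused block, and by (G1) the last case requires $v\in A$. By induction, $A_{m+2}$ consists of $v$, $\tilde v$ and one column $x_{ja_j}$ from each block.

Consider the step at which block $j$ is used. Apply (6) with $r_\varepsilon=Q_Ag_j$, $t=\varepsilon$ and $d=s_{ja}+Ba\bar e$. This shows that $a_j$ maximizes $\sigma_j([s_{ja}]+Ba[\bar e])$ over $a$, for some sign $\sigma_j$. By (8) and (G4),
$$|[s_{ja_j}]|\ge\lambda-1 .\tag{9}$$

*Step $m+3$.* Let $A=A_{m+2}$. The largest limit is now $\tilde\zeta$, and it is attained exactly by the columns of types 2, 4 and 5. Put $r_\varepsilon=Q_Af_1$, which converges to $r=(f_1'\tilde w)\tilde w$, and let $\sigma_0=\operatorname{sign}([r])$. We have
$$Q_Ag_j=-\varepsilon Q_A(s_{ja_j}+Ba_je_1)+O(\varepsilon^3).$$
Also, each unperturbed vector of type 2 is a linear combination of $f_1$ and $\tilde v$. Hence the residual of every competing column is a non-zero multiple of a vector $r_\varepsilon+\varepsilon^2d_\varepsilon$, where $d_\varepsilon$ converges to
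$$d=\begin{cases}0&\text{for type 2},\\ -\sum_j\tau_js_{ja_j}+2s_{0a}-B\big(\sum_j\tau_ja_j\big)\bar e&\text{for }y_{\tau,a},\\ -\sum_j\tau_js_{ja_j}+B\big(c-\sum_j\tau_ja_j\big)\bar e&\text{for }z_{\tau,c}.\end{cases}$$
By (6), the selected column maximizes $\sigma_0[d]$.

Set $\Sigma=\sum_j|[s_{ja_j}]|$ and $\Lambda=\max_a\sigma_0[s_{0a}]\ge\lambda>1$. By (8), $\sigma_0[d]$ is at most $\Sigma+1$ for types 2 and 5, while it is at least $\Sigma+2\Lambda-1$ for some column of type 4. So a column $y_{\tau,a_0}$ is selected, and by (8) it satisfies
$$-\sigma_0\sum_j\tau_j[s_{ja_j}]+2\sigma_0[s_{0a_0}]\ge\Sigma+2\Lambda-2 .$$
Put $s=s_{0a_0}-\sum_j\tau_js_{ja_j}$. Using $\sigma_0[s_{0a_0}]\le\Lambda$ and (9), we obtain
$$\sigma_0[s]\ge\Sigma+\Lambda-2\ge(m+1)(\lambda-2).\tag{10}$$

*Step $k=m+4$.* Take $c=-2\sum_j\tau_ja_j$, so that $|c|\le2mN$. With this choice the multiples of $e_1$ cancel, and
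$$y_{\tau,a_0}-z_{-\tau,c}-2\varepsilon\sum_j\tau_jx_{ja_j}=2\varepsilon^2s+O(\varepsilon^3).$$
The selected columns converge to the linearly independent vectors $v,\tilde v,g_1,\dots,g_m,f_1$, which are all orthogonal to $s$. Hence the statistic of $z_{-\tau,c}$ converges to $|[s]|/\sqrt{m+1}$, and (7) follows from (10).

We have $m+1=k-3$, and $\lambda-2>(1-\eta)\sqrt{2\log p}$ for large $p$. By (7) and Fatou's lemma, we can therefore choose $\varepsilon=\varepsilon_p$ so that
$$P\Big(T_k>(1-\eta)\sqrt{2(k-3)\log p}\Big)\ge P(\mathcal G)-1/p .\qquad\blacksquare$$

## References

Bachoc, F., Blanchard, G. and Neuvial, P. (2018). On the post selection inference constant under restricted isometry properties. *Electron. J. Statist.* **12** 3736–3757.

Berk, R., Brown, L., Buja, A., Zhang, K. and Zhao, L. (2013). Valid post-selection inference. *Ann. Statist.* **41** 802–837.

Buja, A. and Brown, L. (2014). Discussion: "A significance test for the lasso". *Ann. Statist.* **42** 509–517.

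Fithian, W., Taylor, J., Tibshirani, R. and Tibshirani, R. J. (2015). Selective sequential model selection. arXiv:1512.02565.

Loftus, J. R. and Taylor, J. E. (2014). A significance test for forward stepwise model selection. arXiv:1405.3920.

Tibshirani, R. J., Taylor, J., Lockhart, R. and Tibshirani, R. (2016). Exact post-selection inference for sequential regression procedures. *J. Amer. Statist. Assoc.* **111** 600–620.

Westfall, P. H., Young, S. S. and Lin, D. K. J. (1998). Forward selection error control in the analysis of supersaturated designs. *Statist. Sinica* **8** 101–117.
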